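\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\vnot}{\mathbin{\overline\otimes}}
\newcommand{\lone}{L^1}
\newcommand{\ltwo}{L^2}
\newcommand{\linfty}{L^\infty}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\pp}[2]{(#1\mid #2)}

\begin{document}

\title[A short proof of Bochner's theorem for quantum groups]
{A short proof of Bochner's theorem for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daws and Salmi showed that the completely positive definite functions on a
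locally compact quantum group $\G$ are the transforms of the positive
functionals on $C_0^u(\hat\G)$, and that positive definiteness suffices when
$\G$ is coamenable. We give a short proof of both statements by finding a
cyclic vector in the GNS space directly. In the first case the vector comes
from the fact that translation invariant elements are scalars. In the second
it comes from one Gaussian average of an approximate identity of $\lone(\G)$.
The proof also shows that the completely positive map in the definition of
complete positive definiteness need only be assumed positive.
\end{abstract}

\maketitle

\section{Introduction}

A positive definite function on a locally compact group $G$ is a diagonal
coefficient of a unitary representation, and so comes from a positive
functional on $C^*(G)$. For abelian $G$ this is Bochner's theorem. The usual
proof applies the GNS construction to $\lone(G)$ and uses an approximate
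identity to produce a cyclic vector
\cite[Section~13.4]{dixmier}. For a locally compact quantum group $\G$ there
are two obstacles. The involution is defined only on a dense subalgebra
$\lone_\sharp(\G)$ of $\lone(\G)$, and there may be no bounded approximate
identity.

Daws and Salmi \cite{daws-salmi} compared the following four conditions on an
element $x\in\linfty(\G)$. The notation is recalled in the next section.
\begin{enumerate}[(1)]
\item\label{c:pd}
$x$ is \emph{positive definite}:
$\ip{x^*}{\omega\star\omega^\sharp}\ge0$ for each $\omega\in\lone_\sharp(\G)$.
\item\label{c:fs}
$x$ is the \emph{Fourier--Stieltjes transform of a positive measure}:
$x=(\id\ot\hat\mu)(\wW^*)$ for some $\hat\mu\in C_0^u(\hat\G)^*_+$.
\item\label{c:cpm}
$x$ is a \emph{completely positive multiplier}: some left multiplier $L_x$ of
$\lone(\hat\G)$, with $L_x^*$ completely positive, satisfies
$\hat\lambda(L_x(\hat\omega))=x\hat\lambda(\hat\omega)$ for each
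$\hat\omega\in\lone(\hat\G)$.
\item\label{c:cpd}
$x$ is \emph{completely positive definite}: some normal completely positive
map $\Phi$ on $\B(\ltwo(\G))$ satisfies
\begin{equation}\label{eq:cpd}\tag{$*$}
\ip{x^*}{\omega_{\xi,\alpha}\star\omega_{\eta,\beta}^\sharp}
=\pp{\Phi(\theta_{\xi,\eta})\beta}{\alpha}
\end{equation}
whenever $\xi,\eta\in D(P^{1/2})$ and $\alpha,\beta\in D(P^{-1/2})$.
\end{enumerate}
Daws \cite{daws:cp} had shown that (\ref{c:fs}) and (\ref{c:cpm}) are
equivalent and imply (\ref{c:cpd}). The main results of
\cite{daws-salmi}, Theorems~9 and~15 there, complete the picture:
\begin{itemize}
\item For every $\G$, conditions (\ref{c:fs}), (\ref{c:cpm}) and (\ref{c:cpd})
are equivalent.
\item For coamenable $\G$, they are also equivalent to (\ref{c:pd}).
\end{itemize}
The second statement fails for the dual of the free group $\mathbb F_2$
\cite[Example~17]{daws-salmi}. For applications, see \cite{runde-viselter}.

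The original proof of the first statement begins by showing that products are
linearly dense in $\lone_\sharp(\G)$ for its own norm, and that $S(x^*)=x$.
It then identifies the GNS space of $x$ with the multiplicity space of a
minimal Stinespring dilation of $\Phi$, and shows by a calculation with Kraus
operators that $\Phi$ restricts to the adjoint of a multiplier. Finally,
(\ref{c:fs}) is obtained from the main theorem of \cite{daws:cp}. The original
proof of the second statement constructs a contractive approximate identity
in $\lone_\sharp(\G)$, using Cohen factorisation, weak$^*$ approximation of the
counit and repeated convexity arguments.

We give a proof which needs none of these steps. We go straight from
(\ref{c:cpd}) to (\ref{c:fs}), by an argument that is easy to describe for a
group. There the GNS space is a space of functions on $G$, on which $G$ acts
by right translations $U(t)$. Evaluation at $s$ is a functional $A(s)$ with
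$A(st)=A(s)U(t)$. Hence $A(s)U(s)^*$ does not depend on $s$, and the vector
representing it is the required cyclic vector. For a quantum group there are
no points, but $A$ still makes sense as a single operator. The only role of
$\Phi$ is to show that this operator is bounded, and for that it is enough
that $\Phi$ be positive.

Several ingredients are borrowed. The use of the GNS representation of
$\lone_\sharp(\G)$ together with the universal corepresentation of Kustermans
\cite{kustermans:universal} is from \cite{daws-salmi}. The operator $A$ is
essentially the adjoint of the Stinespring operator used in
\cite{daws:cp,daws-salmi}. The principle that invariants are constant is the
main tool of \cite{daws:cp}, following \cite{mrw}, and our use of it is
modelled on the recovery of a multiplier from a corepresentation in
\cite[Section~5]{daws:cp}. Gaussian averaging of approximate identities
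appears in \cite{daws-salmi}, where it is traced to work of Kustermans,
Van~Daele and Verding \cite{kustermans:one-parameter}. What is new is that
the covariance of $A$ is immediate on the GNS space, so that no multiplier
has to be constructed, and that a Gaussian of fixed width is enough in the
coamenable case.

Section~\ref{sec:prelim} contains the easy implications and a criterion for
(\ref{c:fs}). The two Bochner theorems are proved in Sections~\ref{sec:cpd}
and~\ref{sec:coamen}. Section~\ref{sec:mult} gives a short proof of Daws's
implication (\ref{c:cpm})$\implies$(\ref{c:cpd}), so that all the equivalences
rest only on the general theory recalled below. The two auxiliary theorems
of \cite{daws-salmi} on $\lone_\sharp(\G)$ are neither used nor reproved.

\section{Preliminaries}\label{sec:prelim}

Our references for locally compact quantum groups are
\cite{kv,kv:vn}. Inner products are linear in the first variable. We write
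$\ip{T}{\omega_{\xi,\eta}}=\pp{T\xi}{\eta}$ and
$\theta_{\xi,\eta}\beta=\pp{\beta}{\eta}\xi$. For Hilbert spaces $K_1,K_2$ and
a bounded operator $X\colon\ltwo(\G)\ot K_1\to\ltwo(\G)\ot K_2$, these
definitions give
\begin{equation}\label{eq:slice}
(\omega_{\beta,\alpha}\ot\id)\bigl(X^*(\theta_{\xi,\eta}\ot1)X\bigr)
=(\omega_{\xi,\alpha}\ot\id)(X^*)\,(\omega_{\beta,\eta}\ot\id)(X).
\end{equation}

The algebra $\linfty(\G)$ is in standard form on $\ltwo(\G)$, so every element
of its predual $\lone(\G)$ is of the form $\omega_{\xi,\eta}$. The product on
$\lone(\G)$ is $\omega\star\nu=(\omega\ot\nu)\Delta$. The left multiplicative
unitary $W\in\linfty(\G)\vnot\linfty(\hat\G)$ satisfies
\[
\Delta(y)=W^*(1\ot y)W,\quad
(\Delta\ot\id)(W)=W_{13}W_{23},\quad
(\id\ot\hat\Delta)(W)=W_{13}W_{12}.
\]
The slices $(\omega\ot\id)(W)$ are $\sigma$-weakly dense in $\linfty(\hat\G)$,
and $\hat\lambda(\hat\omega)=(\id\ot\hat\omega)(W^*)$ defines an injective
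homomorphism on $\lone(\hat\G)$. Invariants are constant:
\begin{equation}\label{eq:erg}
y\in\linfty(\G),\quad \Delta(y)=y\ot1\quad\implies\quad y\in\C1;
\end{equation}
see \cite[Result~5.13]{kv} or \cite[Theorem~2.1]{daws:cp}.

The antipode is $S=R\tau_{-i/2}$, where $R$ is the unitary antipode and
$\tau_t=P^{it}(\cdot)P^{-it}$ is the scaling group. Each $\tau_t$ commutes with
$R$ and satisfies $\Delta\tau_t=(\tau_t\ot\tau_t)\Delta$. The operator $S$ is
$\sigma$-weakly closed. The slices $(\id\ot\hat\omega)(W)$ form a
$\sigma$-weak core for it, and
$S((\id\ot\hat\omega)(W))=(\id\ot\hat\omega)(W^*)$.

Put $\ip{y}{\omega^*}=\overline{\ip{y^*}{\omega}}$. The algebra
$\lone_\sharp(\G)$ consists of those $\omega\in\lone(\G)$ for which
$\omega^*\circ S$ extends to a normal functional $\omega^\sharp$. It is a
Banach $*$-algebra with norm
$\|\omega\|_\sharp=\max(\|\omega\|,\|\omega^\sharp\|)$. It contains
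$\omega_{\xi,\alpha}$ for $\xi\in D(P^{1/2})$ and $\alpha\in D(P^{-1/2})$, so
it is dense in $\lone(\G)$. As $\Delta$ is injective, the products
$\omega\star\nu$ with $\omega,\nu\in\lone_\sharp(\G)$ are therefore linearly
dense in $\lone(\G)$. Density of products will always refer to this elementary
fact about the norm of $\lone(\G)$.

For $\omega\in\lone(\G)$ and $r>0$, let
\[
\omega(r)=\frac{r}{\sqrt\pi}\int_{-\infty}^\infty
e^{-r^2t^2}\,\omega\circ\tau_t\,dt.
\]
Then $\|\omega(r)\|\le\|\omega\|$, and $\omega(r)\to\omega$ as $r\to\infty$.
Shifting the contour of integration shows that $\omega(r)\in\lone_\sharp(\G)$,
with
\begin{equation}\label{eq:smear}
\omega(r)^\sharp=\frac{r}{\sqrt\pi}\int_{-\infty}^\infty
e^{-r^2(t+i/2)^2}\,\omega^*\circ R\circ\tau_t\,dt,
\qquad \|\omega(r)^\sharp\|\le e^{r^2/4}\|\omega\|.
\end{equation}
If $\omega\in\lone_\sharp(\G)$, then
$(\omega\circ\tau_t)^\sharp=\omega^\sharp\circ\tau_t$ and
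$\omega(r)^\sharp=\omega^\sharp(r)$, because $\tau_t$ commutes with $S$.

By definition, $C_0^u(\hat\G)$ is the enveloping C$^*$-algebra of
$\lone_\sharp(\G)$. By \cite[Proposition~4.2]{kustermans:universal}, the
canonical $*$-homomorphism into it is $\lambda_u(\omega)=(\omega\ot\id)(\wW)$,
where $\wW\in M(C_0(\G)\ot C_0^u(\hat\G))$ is a unitary with
$(\Delta\ot\id)(\wW)=\wW_{13}\wW_{23}$. A non-degenerate representation $\rho$
of $C_0^u(\hat\G)$ on $H$ thus gives a unitary
$U=(\id\ot\rho)(\wW)\in\linfty(\G)\vnot\B(H)$ with
\begin{equation}\label{eq:U}
(\Delta\ot\id)(U)=U_{13}U_{23},\qquad
(\omega\ot\id)(U)=\rho(\lambda_u(\omega)).
\end{equation}

The easy implications are well known; compare \cite[Section~4]{daws:cp}.

\begin{lemma}\label{lem:easy}
If $x$ satisfies \textup{(\ref{c:fs})}, then $x\in M(C_0(\G))$ and $x$
satisfies \textup{(\ref{c:pd})}, \textup{(\ref{c:cpm})} and
\textup{(\ref{c:cpd})}.
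\end{lemma}

\begin{proof}
As a slice of $\wW^*$, the element $x$ lies in $M(C_0(\G))$. We have
$\ip{x^*}{\omega}=\hat\mu(\lambda_u(\omega))$ for
$\omega\in\lone_\sharp(\G)$, which gives (\ref{c:pd}). Write
$\hat\mu=\omega_{\zeta,\zeta}\circ\rho$ with $\rho$ non-degenerate, take $U$ as
in \eqref{eq:U}, and define a normal completely positive map by
\[
\Phi(T)=(\id\ot\omega_{\zeta,\zeta})\bigl(U(T\ot1)U^*\bigr)
\qquad(T\in\B(\ltwo(\G))).
\]
By \eqref{eq:slice} with $X=U^*$, the right side of \eqref{eq:cpd} is
$\hat\mu(\lambda_u(\omega_{\xi,\alpha})\lambda_u(\omega_{\eta,\beta})^*)$,
which gives (\ref{c:cpd}).

The relation $W_{12}^*U_{23}W_{12}=U_{13}U_{23}$ can be rewritten as
$U_{23}W_{12}^*U_{23}^*=U_{13}^*W_{12}^*$. Slicing the third leg gives
$(\id\ot\Phi)(W^*)=(x\ot1)W^*$. Hence $\Phi$ maps the slices
$(\omega\ot\id)(W^*)$, and so all of $\linfty(\hat\G)$, into
$\linfty(\hat\G)$. The preadjoint $L_x$ of this restriction satisfies
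$\hat\lambda(L_x(\hat\omega))=x\hat\lambda(\hat\omega)$. It is a left
multiplier because $\hat\lambda$ is an injective homomorphism.
\end{proof}

Now suppose that $x$ is positive definite. The GNS construction gives a Hilbert
space $H$, a linear map $\Lambda\colon\lone_\sharp(\G)\to H$ with dense range,
and a $*$-representation $\pi$ of $\lone_\sharp(\G)$ on $H$, such that
\[
\pp{\Lambda(\nu)}{\Lambda(\omega^\sharp)}=\ip{x^*}{\omega\star\nu},\qquad
\pi(\omega)\Lambda(\nu)=\Lambda(\omega\star\nu).
\]
No approximate identity is needed to see that $\pi(\omega)$ is well defined and
bounded. If $\|\omega\|_\sharp<1$, the binomial series gives a self-adjoint
square root $s$ of $1-\omega^\sharp\star\omega$ in the unitisation, and then
$\|\Lambda(\nu)\|^2-\|\Lambda(\omega\star\nu)\|^2=\|\Lambda(s\star\nu)\|^2\ge0$.
By universality, $\pi=\rho\circ\lambda_u$ for a representation $\rho$ of
$C_0^u(\hat\G)$, which we do not yet claim to be non-degenerate.

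\begin{lemma}\label{lem:vector}
Let $x$ be positive definite. If some $\zeta\in H$ satisfies
\[
\ip{x^*}{\omega\star\nu}=\pp{\Lambda(\omega\star\nu)}{\zeta}
\qquad(\omega,\nu\in\lone_\sharp(\G)),
\]
then \textup{(\ref{c:fs})} holds with $\hat\mu=\omega_{\zeta,\zeta}\circ\rho$.
\end{lemma}

\begin{proof}
The hypothesis reads
$\pp{\Lambda(\nu)}{\Lambda(\omega^\sharp)}
=\pp{\Lambda(\nu)}{\pi(\omega^\sharp)\zeta}$. Thus
$\Lambda(\omega)=\pi(\omega)\zeta$ for all $\omega\in\lone_\sharp(\G)$, and
\[
\ip{x^*}{\omega\star\nu}=\pp{\pi(\omega\star\nu)\zeta}{\zeta}
=\ip{(\id\ot\hat\mu)(\wW)}{\omega\star\nu}.
\]
By density of products, $x^*=(\id\ot\hat\mu)(\wW)$. Now take adjoints.
\end{proof}

\section{Completely positive definite functions}\label{sec:cpd}

Throughout this section $\Phi$ need only be a positive linear map on
$\B(\ltwo(\G))$. Such a map is automatically bounded. We first check that the
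GNS construction is available, using the same smoothing as in
\cite[Lemma~3]{daws-salmi}.

\begin{lemma}\label{lem:pd}
If $x$ satisfies \eqref{eq:cpd} for a positive map $\Phi$, then $x$ is positive
definite.
\end{lemma}

\begin{proof}
We have $\omega_{\eta,\beta}\circ\tau_t=\omega_{P^{-it}\eta,P^{-it}\beta}$, and
$P^{-it}$ preserves the domains in \eqref{eq:cpd}. Integrating \eqref{eq:cpd}
therefore gives
\[
\ip{x^*}{\omega_{\xi,\alpha}\star\omega_{\eta,\beta}(r)^\sharp}
=\frac{r}{\sqrt\pi}\int_{-\infty}^\infty e^{-r^2t^2}
\pp{\Phi(\theta_{\xi,P^{-it}\eta})P^{-it}\beta}{\alpha}\,dt.
\]
By \eqref{eq:smear}, both sides are norm continuous in $\xi,\alpha,\eta,\beta$,
so the identity holds for arbitrary vectors. Given
$\omega\in\lone_\sharp(\G)$, write $\omega=\omega_{\xi,\alpha}$, take
$\eta=\xi$ and $\beta=\alpha$, and let $r\to\infty$. Since
$\omega(r)^\sharp=\omega^\sharp(r)\to\omega^\sharp$, we obtain
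$\ip{x^*}{\omega\star\omega^\sharp}
=\pp{\Phi(\theta_{\xi,\xi})\alpha}{\alpha}\ge0$.
\end{proof}

\begin{theorem}\label{thm:cpd}
Suppose that $x\in\linfty(\G)$ satisfies \eqref{eq:cpd} for a positive linear
map $\Phi$ on $\B(\ltwo(\G))$. Then $x=(\id\ot\hat\mu)(\wW^*)$ for some
$\hat\mu\in C_0^u(\hat\G)^*_+$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pd} we may form $H$, $\Lambda$ and $\pi=\rho\circ\lambda_u$.
For $\nu\in\lone_\sharp(\G)$ put $y_\nu=(\id\ot\nu)\Delta(x^*)\in\linfty(\G)$.
We claim that there is a bounded operator
\[
A\colon\ltwo(\G)\ot H\to\ltwo(\G),\qquad A(\xi\ot\Lambda(\nu))=y_\nu\xi.
\]
Let $\xi_1,\dots,\xi_n\in D(P^{1/2})$ be orthonormal and let
$\alpha\in D(P^{-1/2})$. By \eqref{eq:cpd},
\[
\sum_k\|\Lambda(\omega_{\xi_k,\alpha}^\sharp)\|^2
=\sum_k\pp{\Phi(\theta_{\xi_k,\xi_k})\alpha}{\alpha}
\le\|\Phi(1)\|\,\|\alpha\|^2.
\]
So for $\nu_1,\dots,\nu_n\in\lone_\sharp(\G)$, the Cauchy--Schwarz inequality
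gives
\begin{align*}
\Bigl|\sum_k\pp{y_{\nu_k}\xi_k}{\alpha}\Bigr|
&=\Bigl|\sum_k\pp{\Lambda(\nu_k)}{\Lambda(\omega_{\xi_k,\alpha}^\sharp)}\Bigr|\\
&\le\|\Phi(1)\|^{1/2}\,\|\alpha\|\,\Bigl\|\sum_k\xi_k\ot\Lambda(\nu_k)\Bigr\|.
\end{align*}
Every element of the algebraic tensor product of $D(P^{1/2})$ and
$\lone_\sharp(\G)$ can be written as $\sum_k\xi_k\ot\nu_k$ with the $\xi_k$
orthonormal. Hence $A$ is well defined and bounded on a dense subspace, and
the claim follows by continuity.

As $y_\nu\in\linfty(\G)$, we have $A(y'\ot1)=y'A$ for all $y'\in\linfty(\G)'$.
That is, $A$ belongs to the corner $\linfty(\G)\vnot\B(H,\C)$ of
$\linfty(\G)\vnot\B(H\oplus\C)$. Its slices $A_\omega=(\omega\ot\id)(A)$ are
the functionals on $H$ given by
$A_\omega\Lambda(\nu)=\ip{x^*}{\omega\star\nu}$. Consequently, for
$\omega,\nu\in\lone_\sharp(\G)$ and $h\in H$,
\begin{equation}\label{eq:cov}
A_\omega h=\pp{h}{\Lambda(\omega^\sharp)},\qquad
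A_{\omega\star\nu}=A_\omega\,\pi(\nu),
\end{equation}
the second identity being associativity of convolution.

If $\pi(\nu)h=0$ for all $\nu$, then \eqref{eq:cov} and density of products
give $A_\omega h=0$ for all $\omega$, whence $h=0$. So $\rho$ is
non-degenerate, and we have the unitary $U$ of \eqref{eq:U}. The second
identity in \eqref{eq:cov} now says that $(\Delta\ot\id)(A)=A_{13}U_{23}$.
Therefore
\[
(\Delta\ot\id)(AU^*)=A_{13}U_{23}\,U_{23}^*U_{13}^*=(AU^*)_{13}.
\]
By \eqref{eq:erg}, applied to slices over the second leg, $AU^*=1\ot\ell$ for
some $\ell\in\B(H,\C)$, say $\ell=\pp{\,\cdot}{\zeta}$. Then $A=(1\ot\ell)U$,
so
\[
\ip{x^*}{\omega\star\nu}=A_\omega\Lambda(\nu)
=\pp{\pi(\omega)\Lambda(\nu)}{\zeta}=\pp{\Lambda(\omega\star\nu)}{\zeta}
\]
for $\omega,\nu\in\lone_\sharp(\G)$, and Lemma~\ref{lem:vector} applies.
\end{proof}

Together with Lemma~\ref{lem:easy}, this shows that a completely positive
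definite $x$ is a completely positive multiplier and lies in $M(C_0(\G))$.
Moreover, \eqref{eq:cpd} determines $\Phi$ on the compact operators. So a
normal $\Phi$ must be the map constructed in Lemma~\ref{lem:easy}, and in
particular it extends $L_x^*$.

\section{Bochner's theorem in the coamenable case}\label{sec:coamen}

Recall that $\G$ is coamenable precisely when $\lone(\G)$ has a bounded
approximate identity \cite[Theorem~3.1]{bedos-tuset}.

\begin{theorem}\label{thm:coamen}
If $\G$ is coamenable and $x\in\linfty(\G)$ is positive definite, then
$x=(\id\ot\hat\mu)(\wW^*)$ for some $\hat\mu\in C_0^u(\hat\G)^*_+$.
\end{theorem}

\begin{proof}
Let $(e_j)$ be an approximate identity for $\lone(\G)$ with $\|e_j\|\le C$, and
let $u_j=e_j(1)$ be its Gaussian average with $r=1$. By \eqref{eq:smear},
\[
\|\Lambda(u_j^\sharp)\|^2=\ip{x^*}{u_j\star u_j^\sharp}\le e^{1/4}C^2\|x\|.
\]
Composition with $\tau_t$ is an isometric automorphism of $\lone(\G)$, so for
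$\nu\in\lone(\G)$,
\[
\|u_j\star\nu-\nu\|\le\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-t^2}\,
\|e_j\star(\nu\circ\tau_{-t})-\nu\circ\tau_{-t}\|\,dt.
\]
The norm in the integrand is at most $(C+1)\|\nu\|$. It tends to $0$ uniformly
for $t$ in compact intervals, because $(e_j)$ is bounded and
$t\mapsto\nu\circ\tau_{-t}$ is norm continuous. Hence $u_j\star\nu\to\nu$. For
$\nu\in\lone_\sharp(\G)$ it follows that
\[
|\ip{x^*}{\nu}|=\lim_j|\pp{\Lambda(\nu)}{\Lambda(u_j^\sharp)}|
\le e^{1/8}C\|x\|^{1/2}\,\|\Lambda(\nu)\|.
\]
The Riesz representation theorem gives $\zeta\in H$ with
$\ip{x^*}{\nu}=\pp{\Lambda(\nu)}{\zeta}$ for all $\nu\in\lone_\sharp(\G)$, and
Lemma~\ref{lem:vector} applies.
\end{proof}

\section{Completely positive multipliers}\label{sec:mult}

It remains to prove (\ref{c:cpm})$\implies$(\ref{c:cpd}). This implication is
due to Daws \cite[Proposition~6.1]{daws:cp}, and the map $\Phi$ below is the
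extension of $L_x^*$ introduced by Junge, Neufang and Ruan \cite{jnr}. We need
a lemma on the antipode of a multiplier. Results of this kind go back to
\cite{daws:modules}, and the first half of the proof follows
\cite[Proposition~3.2]{daws:cp}.

\begin{lemma}\label{lem:S}
Let $N$ be a normal completely bounded map on $\linfty(\hat\G)$, and suppose
that $(\id\ot N)(W)=W(y\ot1)$ for some $y\in\linfty(\G)$. Then $y\in D(S)$ and
$(\id\ot N)(W^*)W=S(y)\ot1$.
\end{lemma}

\begin{proof}
The maps $\id\ot\hat\Delta N$ and $\id\ot(N\ot\id)\hat\Delta$ both send $W$ to
$W_{13}W_{12}(y\ot1\ot1)$, so $\hat\Delta N=(N\ot\id)\hat\Delta$. Hence
$Y=(\id\ot N)(W^*)W$ satisfies
\[
(\id\ot\hat\Delta)(Y)
=(\id\ot N\ot\id)(W_{12}^*W_{13}^*)\,W_{13}W_{12}=Y_{12}.
\]
By \eqref{eq:erg} for $\hat\G$, we have $Y=z\ot1$ for some $z\in\linfty(\G)$.

If $c=(\id\ot\hat\omega)(W)$, then $cy=(\id\ot\hat\omega\circ N)(W)$ lies in
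$D(S)$, and
\[
S(cy)=(\id\ot\hat\omega\circ N)(W^*)=z\,(\id\ot\hat\omega)(W^*)=zS(c).
\]
Such $c$ form a core, so the $\sigma$-weakly continuous map
$(c,d)\mapsto(cy,zd)$ preserves the graph of $S$. This graph contains $(1,1)$,
and therefore contains $(y,z)$.
\end{proof}

\begin{propn}\label{prop:mult}
Every completely positive multiplier is completely positive definite.
\end{propn}

\begin{proof}
Let $x$ satisfy (\ref{c:cpm}) and put $L=L_x^*$. Then
$(\id\ot L)(W^*)=(x\ot1)W^*$, and taking adjoints gives
$(\id\ot L)(W)=W(x^*\ot1)$. Write $L=v^*\kappa(\cdot)v$, with $\kappa$ a normal
unital representation of $\linfty(\hat\G)$ on a Hilbert space $K$ and
$v\in\B(\ltwo(\G),K)$. Fix a unit vector $\gamma\in\ltwo(\G)$ and set
\[
X=(\id\ot\kappa)(W^*)(1\ot v)W,\qquad
\Phi(T)=(\id\ot\omega_{\gamma,\gamma})\bigl(X^*(T\ot1)X\bigr).
\]
Then $\Phi$ is a normal completely positive map on $\B(\ltwo(\G))$.

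Let $\xi,\eta,\alpha,\beta$ be as in \eqref{eq:cpd}. Put
$\omega=\omega_{\xi,\alpha}$, $b=(\omega\ot\id)(X^*)$ and
$y=(\omega\ot\id)\Delta(x^*)$. The formula
\[
N(\hat y)=b\,\kappa(\hat y)\,v
=(\omega\ot\id)\bigl(W^*\,(\id\ot L)(W(1\ot\hat y))\bigr)
\]
defines a normal completely bounded map on $\linfty(\hat\G)$. Applying
$\Delta\ot\id$ to the identity $(\id\ot L)(W)=W(x^*\ot1)$ gives
\[
W_{13}^*\,(\id\ot\id\ot L)(W_{13}W_{23})=W_{23}(\Delta(x^*)\ot1),
\]
and slicing the first leg by $\omega$ gives $(\id\ot N)(W)=W(y\ot1)$. By
Lemma~\ref{lem:S},
\[
S(y)\ot1=(\id\ot N)(W^*)W=(1\ot b)X.
\]
Using this and then \eqref{eq:slice}, we conclude that
\begin{align*}
\ip{x^*}{\omega_{\xi,\alpha}\star\omega_{\eta,\beta}^\sharp}
&=\ip{y}{\omega_{\eta,\beta}^\sharp}=\pp{S(y)\beta}{\eta}\\
&=\pp{b\,(\omega_{\beta,\eta}\ot\id)(X)\gamma}{\gamma}
=\pp{\Phi(\theta_{\xi,\eta})\beta}{\alpha}.\qedhere
\end{align*}
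\end{proof}

\begin{cor}
Let $\G$ be a locally compact quantum group and let $x\in\linfty(\G)$.
Conditions \textup{(\ref{c:fs})}, \textup{(\ref{c:cpm})} and
\textup{(\ref{c:cpd})} are equivalent, and they hold if and only if
\eqref{eq:cpd} holds for some positive linear map $\Phi$. They imply
\textup{(\ref{c:pd})} and that $x\in M(C_0(\G))$. If $\G$ is coamenable, then
all four conditions are equivalent.
\end{cor}

\begin{proof}
Lemma~\ref{lem:easy} shows that (\ref{c:fs}) implies the other conditions and
that $x\in M(C_0(\G))$. Proposition~\ref{prop:mult} gives
(\ref{c:cpm})$\implies$(\ref{c:cpd}). Theorem~\ref{thm:cpd} gives
(\ref{c:cpd})$\implies$(\ref{c:fs}), even when $\Phi$ is only positive. For
coamenable $\G$, Theorem~\ref{thm:coamen} gives
(\ref{c:pd})$\implies$(\ref{c:fs}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bedos-tuset}
E.~B\'edos, L.~Tuset, \emph{Amenability and co-amenability for locally compact
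quantum groups}, Internat. J. Math. \textbf{14} (2003), 865--884.

\bibitem{daws:modules}
M.~Daws, \emph{Multipliers of locally compact quantum groups via Hilbert
C$^*$-modules}, J. Lond. Math. Soc. \textbf{84} (2011), 385--407;
arXiv:1004.0215.

\bibitem{daws:cp}
M.~Daws, \emph{Completely positive multipliers of quantum groups}, Internat. J.
Math. \textbf{23} (2012), 1250132; arXiv:1107.5244.

\bibitem{daws-salmi}
M.~Daws, P.~Salmi, \emph{Completely positive definite functions and Bochner's
theorem for locally compact quantum groups}, J. Funct. Anal. \textbf{264}
(2013), 1525--1546; arXiv:1210.5231.

\bibitem{dixmier}
J.~Dixmier, \emph{C$^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{jnr}
M.~Junge, M.~Neufang, Z.-J.~Ruan, \emph{A representation theorem for locally
compact quantum groups}, Internat. J. Math. \textbf{20} (2009), 377--400.

\bibitem{kustermans:one-parameter}
J.~Kustermans, \emph{One-parameter representations on C$^*$-algebras},
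preprint, arXiv:funct-an/9707009.

\bibitem{kustermans:universal}
J.~Kustermans, \emph{Locally compact quantum groups in the universal setting},
Internat. J. Math. \textbf{12} (2001), 289--338.

\bibitem{kv}
J.~Kustermans, S.~Vaes, \emph{Locally compact quantum groups}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

\bibitem{kv:vn}
J.~Kustermans, S.~Vaes, \emph{Locally compact quantum groups in the von Neumann
algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem{mrw}
R.~Meyer, S.~Roy, S.\,L.~Woronowicz, \emph{Homomorphisms of quantum groups},
M\"unster J. Math. \textbf{5} (2012), 1--24.

\bibitem{runde-viselter}
V.~Runde, A.~Viselter, \emph{On positive definiteness over locally compact
quantum groups}, Canad. J. Math. \textbf{68} (2016), 1067--1095.

\end{thebibliography}

\end{document}
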